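\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem{corointro}[theointro]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\E}[2]{\mathbf{A}^{#1,\mathrm{an}}_{#2}}
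\newcommand{\EP}[1]{\mathbf{P}^{1,\mathrm{an}}_{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathrm{d}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Equilibrium measures and resultants]{Equilibrium measures on a relative projective line: a proof by resultants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Berkovich spaces over a Banach ring, equilibrium measures, resultants, Mahler measure}

\begin{abstract}
Poineau proved that the equilibrium measures of a family of rational maps, parametrized by a Berkovich space over a good Banach ring, depend continuously on the parameter. We give a short and elementary proof, valid over every Banach ring. The integral of a test function is approximated, with an explicit uniform error, by the logarithmic sizes of the coefficients of two resultants, and these are continuous by the definition of the topology.
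\end{abstract}

\maketitle

\section{Introduction}

A Berkovich space over a Banach ring such as~$\Z$ may contain both archimedean and ultrametric points. A family of rational maps over such a space therefore lets a complex dynamical system degenerate to an ultrametric one. J.~Poineau showed in~\cite{Poi} that the equilibrium measures remain continuous through these changes of base field. The purpose of this text is to derive his theorem from the product formula for the resultant of two binary forms.

\subsection{Statement of the results}

Let $k$ be a complete valued field. Denote by~$\chi$ the Dirac mass at the Gauss point of~$\EP{k}$ if $k$ is ultrametric, and the image in~$\EP{k}$ of the Haar probability measure of the complex unit circle if $k$ is archimedean. The \emph{equilibrium measure} of a rational map~$\varphi$ of degree $d\ge 2$ over~$k$ is the weak limit
\begin{equation}\label{eq:defmu}
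\mu_\varphi=\lim_{n\to\infty}\mu_n,\qquad\text{where }\mu_n:=d^{-n}(\varphi^n)^*\chi .
\end{equation}
It goes back to \cite{Bro,Lyu,FLM} over~$\C$; for ultrametric fields, see \cite{FRL}, \cite{CL} and \cite[Chapter~10]{BR}. We use no property of~$\mu_\varphi$ other than this standard construction, and even the existence of the limit will be reproved.

\begin{theointro}[\textmd{\emph{infra} Theorem~\ref{th:main}}]\label{th:A}
Let $\cA$ be a Banach ring, $Y$ an $\cA$-analytic space and $X$ the relative projective line over~$Y$. Let $\varphi$ be an endomorphism of~$X$ over~$Y$ such that $\varphi^*\cO_X(1)\simeq\cO_X(d)$, with $d\ge2$. For $y\in Y$, let $\varphi_y$ be the induced endomorphism of the fibre $X_y\simeq\EP{\cH(y)}$.

Then, for every continuous function $f\colon X\to\R$, the function
\[ y\in Y\longmapsto\int_{X_y} f\diff\mu_{\varphi_y}\]
is continuous.
\end{theointro}

When $\cA$ is \emph{good} in the sense of~\cite{Poi}, this is the main theorem of that article. Here no condition on~$\cA$ is needed. Taking $\varphi(z)=z^2$, for which $\mu_n=\chi$ for all~$n$, we obtain the following statement. In~\cite{Poi} it is proved first, as a step towards the general case.

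\begin{corointro}\label{cor:B}
The measures~$\chi$ of the fibres~$X_y$ form a continuous family.
\end{corointro}

The continuity of potentials and of mutual energies is also retained, see Remark~\ref{rem:energy}.

\medbreak

Let us compare with earlier work. The complex case is due to R.~Ma\~n\'e~\cite{Man}, and the case of the hybrid disc, in any relative dimension, to C.~Favre~\cite{Fav}. Poineau's proof has three ingredients besides a density theorem:
\begin{enumerate}[i)]
\item Corollary~\ref{cor:B}, obtained by a case-by-case study of limit measures;
\item the continuity on~$X$ of direct images~$\varphi_*f$, deduced from the coherence theorem for finite morphisms and from local connectedness, both taken from~\cite{LP};
\item a bound for the mass of a Laplacian that is uniform in the field, proved separately in complex and in ultrametric potential theory.
\end{enumerate}
The last remark of~\cite{Poi} outlines a shorter argument in the style of Ma\~n\'e. It still needs~ii), to see that a limit of equilibrium measures is invariant under pull-back. It then appeals to the theorem characterizing~$\mu_\varphi$ as the only such measure that does not charge the exceptional set. C.~Favre and C.~Gong~\cite{FG}, then C.~Gong and J.~W.~Yap \cite[Theorem~3.7]{GY}, adapted the strategy of~\cite{Fav,Poi} to products of valued fields. For meromorphic families and for sequences of complex maps, Y.~Okuyama~\cite{Oku} showed that the continuity statement is equivalent to a theorem describing the limit measures on the Riemann sphere.

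The proof below uses none of i), ii), iii), and no characterization or equidistribution theorem. It involves neither the Laplacian nor the tree structure of the Berkovich line.

\subsection{Strategy of the proof of Theorem~\ref{th:A}}

Locally on~$Y$, write $\varphi^n=[F^{(n)}_0:F^{(n)}_1]$. By the Stone--Weierstrass theorem, it is enough to integrate differences of two expressions $\log\max_{1\le i\le r}\rho_i|P_i|$, where the~$P_i$ are binary forms and the~$\rho_i$ are positive numbers. To such an expression we attach the polynomial
\[ R_n=\Res\bigl(S_1P_1+\dots+S_rP_r,\ F^{(n)}_0-S_0F^{(n)}_1\bigr)\]
in the variables $S_0,\dots,S_r$, and we look at its logarithmic Mahler measure, divided by~$d^n$, in three ways. Factoring the second form relates it to the integral against~$\mu_n$. Factoring the first form shows that it converges uniformly as $n\to\infty$. Finally, it is close to the normalized logarithm of the largest weighted coefficient of~$R_n$, which is a continuous function of~$y$.

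The first and third comparisons each cost an error of about~$r$. Replacing $P_i$ and~$\rho_i$ by their $q$-th powers multiplies the test function by~$q$ and leaves~$r$ unchanged, so this error can be made as small as we like.

These tools have a history. The test functions and the proof of their density are variants of those of \cite{Fav,Poi,PS}, and the use of lattices of functions goes back to W.~Gubler~\cite{Gub}. Expressing local heights through resultants is classical \cite{Phi,BGS}. The closest precedents for our use of this idea are the work of H.~Chen and A.~Moriwaki~\cite{CM}, who prove with resultants that local intersection numbers are integrable with respect to the place, and that of P.~Destic, N.~Hultberg and M.~Szachniewicz~\cite{DHS}, who prove the continuity of global heights in families by means of resultants and Mahler measure estimates. We also use Tate's telescoping sum and the familiar tensor power trick. Our contribution is to combine these into the estimate of Proposition~\ref{prop:key}, from which the theorem follows.

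\subsection{Organization of the text}

Section~\ref{sec:Berkovich} recalls the definition of the spaces and writes~$\varphi$ in homogeneous coordinates. Section~\ref{sec:field} takes place over a single field and contains the main estimate. Theorem~\ref{th:A} is deduced in Section~\ref{sec:relative}.

\medbreak
\begin{center}\textbf{Conventions}\end{center}

Absolute values may be trivial. A \emph{form} is a homogeneous polynomial in $T=(T_0,T_1)$, and its zeros are taken in the projective line over an algebraic closure. We set $z:=T_0/T_1$. For vectors $v=(v_0,v_1)$ and $w=(w_0,w_1)$, we set $\|v\|:=\max(|v_0|,|v_1|)$ and $v\wedge w:=v_0w_1-v_1w_0$. A nonzero vector~$v$ with coordinates in a valued extension of~$k$ defines a point~$[v]$ of~$\EP{k}$.

\section{Berkovich spaces over a Banach ring}\label{sec:Berkovich}

We collect here the little that we need about the spaces (Section~\ref{sec:def}) and about the endomorphism (Section~\ref{sec:pol}).

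\subsection{Definitions}\label{sec:def}

We follow \cite[\S1.5]{Ber} and~\cite{LP}. Let $\cA$ be a Banach ring and $B:=\cA[W_1,\dots,W_\ell]$. The space $\E{\ell}{\cA}$ consists of the multiplicative seminorms on~$B$ that are bounded on~$\cA$ by its norm, with the topology of pointwise convergence. Each point~$y$ has a completed residue field~$\cH(y)$. Analytic functions are the maps $y\mapsto a(y)\in\cH(y)$ that are locally uniform limits of rational functions without poles.

An $\cA$-analytic space~$Y$ is covered by open sets~$V$, which we call \emph{charts}, each identified with a closed analytic subspace of an open subset of some~$\E{\ell}{\cA}$. Charts are Hausdorff and locally compact. Let $X$ be the relative projective line over~$Y$, and write~$X_K$ for the part of~$X$ above a subset~$K$ of~$Y$. The space~$X_V$ is glued from two relative affine lines, with coordinates $z$ and~$1/z$. The first one consists of the multiplicative seminorms on~$B[z]$ whose restriction to~$B$ lies in~$V$.

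For a compact subset~$K$ of a chart, let $\cB(K)$ be the ring of maps $y\in K\mapsto a(y)\in\cH(y)$ that are uniform limits of quotients of elements of~$B$ whose denominators do not vanish on~$K$.

\begin{lemm}\label{lem:topology}
Let $K$ be a compact subset of a chart.
\begin{enumerate}[i)]
\item For every $a\in\cB(K)$, the function $y\mapsto|a(y)|$ is continuous on~$K$.
\item The discs $\{x\in X_K:|z(x)|\le\eps\}$, for $\eps>0$, and the space~$X_K$ are compact.
\item The functions $|P|/\|T\|^e$, where $P$ is a form of degree $e\ge1$ over~$\cB(K)$, are continuous on~$X_K$ and separate its points.
\end{enumerate}
\end{lemm}
\begin{proof}
The continuity assertions hold by definition of the topology when $a$ and the coefficients of~$P$ are rational functions, and they pass to uniform limits. Each disc is a closed subset of a product of compact intervals indexed by~$B[z]$, and $X_K$ is the union of the discs $|z|\le1$ and $|1/z|\le1$.

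On the first of these we have $|P|/\|T\|^e=|P(z,1)|$, and two distinct seminorms on~$B[z]$ differ on some $P(z,1)$. The second disc is treated in the same way. Two points that do not lie in a common one of these two discs are separated by taking $P=T_1$.
\end{proof}

\subsection{Polarized endomorphisms}\label{sec:pol}

Let $\varphi$ be as in Theorem~\ref{th:A}, and fix an isomorphism $\varphi^*\cO_X(1)\simeq\cO_X(d)$. It sends $\varphi^*T_0$ and $\varphi^*T_1$ to sections $F_0$ and~$F_1$ of~$\cO_X(d)$ with no common zero. Over a complete valued field, the analytic sections of~$\cO(d)$ on the projective line are the forms of degree~$d$ (Liouville's theorem). Hence $F_0$ and~$F_1$ restrict on each fibre~$X_y$ to forms $F_{0,y}$ and~$F_{1,y}$ of degree~$d$ over~$\cH(y)$ with no common zero, and $\varphi_y=[F_{0,y}:F_{1,y}]$.

\begin{lemm}\label{lem:lift}
Every point $y_0\in Y$ has a compact neighbourhood~$K$, contained in a chart, on which the coefficients of $F_{0,y}$ and~$F_{1,y}$, as functions of~$y$, belong to~$\cB(K)$.
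\end{lemm}
\begin{proof}
Let $g$ be one of the analytic functions $F_0/T_1^d$, $F_1/T_1^d$, and write $\sum_i a_i(y)z^i$ for its restriction to the fibre above~$y$. On some neighbourhood~$\Omega$ of the point $z=0$ of~$X_{y_0}$, the function~$g$ is a uniform limit of quotients $g_n=A_n/D_n$, where $A_n,D_n\in B[z]$ and $D_n$ does not vanish on~$\Omega$. As $\eps>0$ and the compact neighbourhood~$K$ of~$y_0$ shrink, the compact discs $\{x\in X_K:|z(x)|\le\eps\}$ decrease to that point. So one of them is contained in~$\Omega$.

The $i$-th Taylor coefficient~$a_{i,n}$ of~$g_n$ at $z=0$ is the quotient of an element of~$B$ by $D_n(0)^{i+1}$, which does not vanish on~$K$. Cauchy's inequality in each fibre gives
\[ |a_{i,n}(y)-a_i(y)|\le\eps^{-i}\sup_\Omega|g_n-g|\qquad(y\in K).\]
Thus $a_i\in\cB(K)$. Intersect the two neighbourhoods obtained for $F_0$ and~$F_1$.
\end{proof}

\section{Mahler measures and resultants over a complete valued field}\label{sec:field}

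In this section, $k$ is a complete valued field. We recall Mahler's inequality (Section~\ref{sec:Mahler}) and two formulas involving the zeros of a form (Section~\ref{sec:zeros}), then prove the main estimate (Section~\ref{sec:key}).

\subsection{Gauss, Haar, Mahler}\label{sec:Mahler}

Consider variables $S=(S_1,\dots,S_r)$, and assign to each~$S_i$ a radius $\rho_i>0$. These data define a probability measure~$\chi_\rho$ on~$\E{r}{k}$.

$\bullet$ If $k$ is ultrametric, $\chi_\rho$ is the Dirac mass at the norm $\sum c_\alpha S^\alpha\mapsto\max_\alpha|c_\alpha|\rho^\alpha$, which is multiplicative by Gauss's lemma.

$\bullet$ If $k$ is archimedean, it is $\R$ or~$\C$ with the absolute value $|\cdot|=|\cdot|_\infty^\eps$, where $0<\eps\le1$. Then $\chi_\rho$ is the image of the Haar probability measure of the torus $\{s\in\C^r:|s_i|=\rho_i\}$.

For one variable of radius~$1$, we recover~$\chi$. For a nonzero polynomial $R=\sum c_\alpha S^\alpha$, set
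\[ m(R):=\int\log|R|\diff\chi_\rho\qquad\text{and}\qquad h(R):=\log\max_\alpha|c_\alpha|\rho^\alpha.\]
Both quantities are unchanged by valued extensions of~$k$, and $m(RR')=m(R)+m(R')$. If the variables are split into two groups $S'$ and~$S''$, with radii $\rho'$ and~$\rho''$, then
\begin{equation}\label{eq:Fubini}
m(R)=\int m\bigl(R(s',S'')\bigr)\diff\chi_{\rho'}(s'),
\end{equation}
where $R(s',S'')$ has coefficients in~$\cH(s')$. This is Fubini's theorem in the archimedean case, and a maximum computed in two steps in the ultrametric case. For one variable~$S_0$ of radius~$1$, we have
\begin{equation}\label{eq:Jensen}
m(v_0-v_1S_0)=\log\|v\|,
\end{equation}
by Jensen's formula in the first case and by definition in the second.

\begin{lemm}[Mahler~\cite{Mah}]\label{lem:Mahler}
If $R\ne0$ has degree~$\delta_i$ in~$S_i$, then $|m(R)-h(R)|\le\delta_1+\dots+\delta_r$.
\end{lemm}
\begin{proof}
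If $k$ is ultrametric, then $m=h$. Otherwise, replacing $|\cdot|$ by~$|\cdot|_\infty$ and $\rho_i$ by~$\rho_i^{1/\eps}$ multiplies $m-h$ by $1/\eps\ge1$. After rescaling the variables, we may thus assume that the absolute value is the usual one and that all radii are~$1$. Set $\delta:=\sum\delta_i$. Since $R$ has at most~$2^\delta$ monomials, $m(R)\le h(R)+\delta\log2$.

We prove $h(R)\le m(R)+\delta\log2$ by induction on~$r$. If $R=c\prod_j(S_1-\zeta_j)$, then each coefficient of~$R$ is bounded by $2^\delta|c|\prod_j\max(1,|\zeta_j|)$, which equals $2^\delta\exp m(R)$ by~\eqref{eq:Jensen}. In general, write $R=\sum_jR_j(S')S_r^j$. The one-variable case gives $\log|R_j(s')|\le m(R(s',S_r))+\delta_r\log2$. Integrating, we get $m(R_j)\le m(R)+\delta_r\log2$. Now apply the induction hypothesis to an~$R_j$ with $h(R_j)=h(R)$.
\end{proof}

\subsection{Inverse images and resultants}\label{sec:zeros}

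Over an algebraically closed field, every nonzero form of degree $D\ge1$ can be written $\prod_{j=1}^D(b_j\wedge T)$ with nonzero vectors~$b_j$.

Let $\psi=[G_0:G_1]$ be a rational map of degree $D\ge1$ over~$k$. Let $t$ be a point of~$\E{1}{k}$, and denote also by~$t$ its coordinate in~$\cH(t)$. The fibre of~$\psi$ above~$t$ is defined by the form $G_0-tG_1$. Factor this form as $\prod_j(b_j(t)\wedge T)$ over an algebraic closure of~$\cH(t)$. The points $[b_j(t)]$ are then the preimages of~$t$, each repeated according to its local degree. The definition of the inverse image of a measure therefore reads
\begin{equation}\label{eq:pullback}
\int f\diff(\psi^*\chi)=\int\sum_{j=1}^Df\bigl([b_j(t)]\bigr)\diff\chi(t)\qquad\text{for }f\in\cC(\EP{k},\R).
\end{equation}
In particular, the~$\mu_n$ of~\eqref{eq:defmu} are probability measures. The formula also shows that they are the images of the corresponding measures over any complete extension of~$k$. So it makes no difference whether $\mu_\varphi$ is defined directly over~$k$, or first over an algebraically closed and nontrivially valued extension.

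The resultant $\Res(P,G)$ of two forms of degrees $e\ge1$ and $D\ge1$ is a polynomial over~$\Z$ in their coefficients, homogeneous of degree~$D$ in those of~$P$ and of degree~$e$ in those of~$G$. If $G=\prod_j(b_j\wedge T)$, respectively $P=\prod_l(a_l\wedge T)$, then
\begin{equation}\label{eq:Res}
\Res(P,G)=\pm\prod_{j=1}^DP(b_j),\qquad\text{respectively}\qquad\Res(P,G)=\pm\prod_{l=1}^eG(a_l).
\end{equation}

\subsection{The main estimate}\label{sec:key}

Let $F=(F_0,F_1)$ be a pair of forms of degree $d\ge2$ over~$k$ with no common zero. Let $F^{(n)}=(F_0^{(n)},F_1^{(n)})$ be its $n$-th iterate, and let $\mu_n$ be the measure attached by~\eqref{eq:defmu} to $[F_0:F_1]$. Let $C$ be a real number such that
\begin{equation}\label{eq:C}
\bigl|\log\|F(v)\|-d\log\|v\|\bigr|\le C
\end{equation}
for every nonzero vector~$v$ over a valued extension of~$k$. Applying this to the iterates of~$v$ and summing, we get, for $N\ge n\ge0$,
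\begin{equation}\label{eq:Tate}
\Bigl|\frac{\log\|F^{(N)}(v)\|}{d^N}-\frac{\log\|F^{(n)}(v)\|}{d^n}\Bigr|\le\sum_{j>n}\frac C{d^j}\le\frac C{d^n}.
\end{equation}

\begin{defi}\label{def:system}
A \emph{system} of degree $e\ge1$ and length~$r$ is a family $\sP=(P_i,\rho_i)_{1\le i\le r}$, where the~$P_i$ are forms of degree~$e$ with no common zero and the~$\rho_i$ are positive real numbers. (Some of the~$P_i$ may be zero.) We set $|\sP|:=\max_i\rho_i|P_i|$ and
\[ R_n(\sP):=\Res\Bigl(\sum_{i=1}^rS_iP_i,\ F_0^{(n)}-S_0F_1^{(n)}\Bigr)\in k[S_0,S_1,\dots,S_r].\]
To compute $m$ and~$h$ of this polynomial, we give $S_0$ the radius~$1$ and $S_i$ the radius~$\rho_i$.
\end{defi}

If $\sP$ and~$\sQ$ have the same degree, then $\log(|\sP|/|\sQ|)$ is a continuous function on~$\EP{k}$.

\begin{prop}\label{prop:key}
Let $\sP$ and~$\sQ$ be systems of degree~$e$ and of length at most~$r$, and let $f:=\log(|\sP|/|\sQ|)$. Then the polynomials $R_n(\sP)$ and $R_n(\sQ)$ are nonzero and, for all $N\ge n\ge0$,
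\[ \Bigl|\int f\diff\mu_N-\frac{h(R_n(\sP))-h(R_n(\sQ))}{d^n}\Bigr|\le4r+\frac{2e(C+1)}{d^n}.\]
\end{prop}
\begin{proof}
Write $S=(S_1,S_2,\dots)$ for the variables other than~$S_0$.

\smallbreak
$\bullet$ \emph{Factoring the second form.} Let $t\in\E{1}{k}$, and write $F_0^{(N)}-tF_1^{(N)}=\prod_{j=1}^{d^N}(b_j\wedge T)$ over an algebraic closure of~$\cH(t)$. By~\eqref{eq:Res},
\[ R_N(\sP)(t,S)=\pm\prod_{j=1}^{d^N}L_j,\qquad\text{where }L_j:=\sum_iP_i(b_j)\,S_i.\]
The~$P_i$ have no common zero, so each~$L_j$ is nonzero, and so is~$R_N(\sP)$. We have $h(L_j)=\log|\sP|(b_j)$, hence Lemma~\ref{lem:Mahler} gives
\[ \Bigl|m\bigl(R_N(\sP)(t,S)\bigr)-\sum_j\log|\sP|(b_j)\Bigr|\le r\,d^N.\]
The same holds for~$\sQ$, with the same vectors~$b_j$, and $\log|\sP|(b_j)-\log|\sQ|(b_j)=f([b_j])$. Take the difference and integrate with respect to $\chi$ in the variable~$t$. By \eqref{eq:Fubini} and~\eqref{eq:pullback},
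\begin{equation}\label{eq:one}
\Bigl|\int f\diff\mu_N-\frac{m(R_N(\sP))-m(R_N(\sQ))}{d^N}\Bigr|\le2r.
\end{equation}

$\bullet$ \emph{Factoring the first form.} For $\chi_\rho$-almost every~$s$, the form $\sum_is_iP_i$ is nonzero, because one of its coefficients is a nonzero linear form in~$s$. Write it as $\prod_{l=1}^e(a_l\wedge T)$ over an algebraic closure of~$\cH(s)$. By \eqref{eq:Res} and~\eqref{eq:Jensen}, for every~$n$,
\[ m\bigl(R_n(\sP)(S_0,s)\bigr)=\sum_{l=1}^em\bigl(F_0^{(n)}(a_l)-S_0F_1^{(n)}(a_l)\bigr)=\sum_{l=1}^e\log\|F^{(n)}(a_l)\|.\]
The vectors~$a_l$ do not depend on~$n$. Apply~\eqref{eq:Tate} to each of them and integrate with respect to $\chi_\rho$ in the variable~$s$. By~\eqref{eq:Fubini},
\begin{equation}\label{eq:two}
\Bigl|\frac{m(R_N(\sP))}{d^N}-\frac{m(R_n(\sP))}{d^n}\Bigr|\le\frac{eC}{d^n}.
\end{equation}

$\bullet$ \emph{Passing to the coefficients.} The polynomial~$R_n(\sP)$ has degree at most~$e$ in~$S_0$ and at most~$d^n$ in each other variable. By Lemma~\ref{lem:Mahler},
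\begin{equation}\label{eq:three}
\Bigl|\frac{m(R_n(\sP))}{d^n}-\frac{h(R_n(\sP))}{d^n}\Bigr|\le r+\frac e{d^n}.
\end{equation}

The result follows by adding to~\eqref{eq:one} the inequalities \eqref{eq:two} and~\eqref{eq:three}, for~$\sP$ and for~$\sQ$.
\end{proof}

\section{Dynamical systems on a relative projective line}\label{sec:relative}

We return to the setting of Theorem~\ref{th:A}. We check that Proposition~\ref{prop:key} applies to enough functions (Section~\ref{sec:test}), then conclude (Section~\ref{sec:end}).

\subsection{Test functions}\label{sec:test}

Let $K$ be a compact subset of a chart of~$Y$.

\begin{defi}
A \emph{system over~$K$} is a finite family $\sP=(P_i,\rho_i)_i$, where the~$P_i$ are forms over~$\cB(K)$ of the same degree $e\ge1$ and the~$\rho_i$ are positive real numbers, whose specialization~$\sP_y$ at every $y\in K$ is a system over~$\cH(y)$. A \emph{test function} on~$X_K$ is a function $\log(|\sP|/|\sQ|)$, where $\sP$ and~$\sQ$ are systems over~$K$ of the same degree.
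\end{defi}

Test functions are continuous, by Lemma~\ref{lem:topology}.

\begin{lemm}\label{lem:density}
The test functions span a dense subspace of $\cC(X_K,\R)$ for the uniform norm.
\end{lemm}
\begin{proof}
The lattice form of the Stone--Weierstrass theorem says that, on a compact space, a vector space of continuous real functions is dense as soon as it contains the constants, separates points and is stable under~$\max$.

Let $\cT$ be the set of test functions. The product $|\sP|\,|\sP'|$ comes from the system $(P_iP'_j,\rho_i\rho'_j)_{i,j}$. If the degrees are equal, $\max(|\sP|,|\sP'|)$ comes from the concatenated system. Since
\[ \max\Bigl(\frac{|\sP|}{|\sQ|},\frac{|\sP'|}{|\sQ'|}\Bigr)=\frac{\max(|\sP|\,|\sQ'|,\ |\sP'|\,|\sQ|)}{|\sQ|\,|\sQ'|},\]
the set~$\cT$ is an additive group stable under~$\max$. Rescaling the~$\rho_i$ shows that it contains the real constants. For every form~$P$ of degree $e\ge1$ over~$\cB(K)$ and every $\eps>0$, it contains
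\[ \log\frac{\max(|P|,\eps|T_0^e|,\eps|T_1^e|)}{\max(|T_0^e|,|T_1^e|)}=\log\max\Bigl(\frac{|P|}{\|T\|^e},\eps\Bigr),\]
so it separates points, by Lemma~\ref{lem:topology}. Thus $\bigcup_{q\ge1}\frac1q\cT$ is a $\Q$-vector space stable under~$\max$, and its closure is a real vector space to which the theorem applies.
\end{proof}

\subsection{Equilibrium measures}\label{sec:end}

For $y\in Y$ and $N\ge0$, let $\mu_{N,y}:=d^{-N}(\varphi_y^N)^*\chi$, a probability measure on~$X_y$. Applied over a field, the next statement shows that the limit~\eqref{eq:defmu} exists. In general, it gives Theorem~\ref{th:A}.

\begin{theo}\label{th:main}
For every continuous function $f\colon X\to\R$, the functions
\[ I_N(f)\colon y\in Y\longmapsto\int_{X_y}f\diff\mu_{N,y}\]
converge locally uniformly, as $N\to\infty$, to a continuous function.
\end{theo}
\begin{proof}
The statement is local on~$Y$, so we work over a compact neighbourhood~$K$ given by Lemma~\ref{lem:lift}. Since the~$\mu_{N,y}$ are probability measures, the functions $f\in\cC(X_K,\R)$ for which $I_N(f)$ converges uniformly on~$K$ to a continuous function form a closed vector subspace. By Lemma~\ref{lem:density}, we may therefore assume that $f=\log(|\sP|/|\sQ|)$, where $\sP$ and~$\sQ$ are systems over~$K$ of degree~$e$ and of length at most~$r$.

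By Lemma~\ref{lem:topology}, the function $\log(\|F\|/\|T\|^d)$ is continuous on the compact space~$X_K$. Hence \eqref{eq:C} holds in all fibres above~$K$ with the same constant~$C$.

For an integer $q\ge1$, set $\sP^{[q]}:=(P_i^q,\rho_i^q)_i$, and define~$\sQ^{[q]}$ likewise. These systems have degree~$qe$, their length is still at most~$r$, and they define the test function~$qf$. For $y\in K$, set
\[ H_{q,n}(y):=\frac{h\bigl(R_n(\sP^{[q]}_y)\bigr)-h\bigl(R_n(\sQ^{[q]}_y)\bigr)}{q\,d^n}.\]
The coefficients of these two resultants are polynomials over~$\Z$ in the coefficients of $F$, $\sP$ and~$\sQ$, so they belong to~$\cB(K)$. Neither resultant vanishes identically at any $y\in K$. By Lemma~\ref{lem:topology}~i), the function~$H_{q,n}$ is thus continuous on~$K$.

Apply Proposition~\ref{prop:key} to~$qf$ in each fibre and divide by~$q$. For all $N\ge n$, we obtain
\[ \sup_K\bigl|I_N(f)-H_{q,n}\bigr|\le\frac{4r}q+\frac{2e(C+1)}{d^n}.\]
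The right-hand side tends to~$0$ as $q$ and~$n$ tend to infinity. So the sequence $(I_N(f))_N$ is uniformly Cauchy on~$K$, and its limit is the uniform limit of the continuous functions~$H_{n,n}$.
\end{proof}

\begin{rema}\label{rem:energy}
The complements obtained in~\cite{Poi} follow as they do there. The function $u:=\log(\|F\|/\|T\|^d)$ is continuous on~$X$, and the series
\[ g_\varphi:=\sum_{n\ge0}d^{-n-1}\,u\circ\varphi^n\]
converges uniformly on each~$X_K$, so $g_\varphi$ is continuous. Its restriction to~$X_y$ is the usual dynamical Green function, a potential of $\mu_{\varphi_y}-\chi$ (see \cite{FRL} or \cite[Chapter~10]{BR}). If $\psi$ is a second endomorphism as in Theorem~\ref{th:A}, then applying that theorem to $f=g_\psi-g_\varphi$, for~$\varphi$ and for~$\psi$, shows that the mutual energy
\[ y\in Y\longmapsto\int_{X_y}(g_\psi-g_\varphi)\diff(\mu_{\varphi_y}-\mu_{\psi_y})\]
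is continuous.
\end{rema}

\end{document}
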